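\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Pairs}{\mathcal{P}}
\newcommand{\field}{\Bbbk}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cyc}{\mathrm{cyclic}}
\newcommand{\smashprod}{\mathbin{\#}}

\begin{document}

\title{The smash product of symmetric functions by sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguiar, Ferrer, and Moreira showed that the space of non-commutative symmetric functions is closed under the smash (or Heisenberg) product, and that the structure constants count certain integer matrices. We prove this by evaluating the definition on one word: the product sorts the letters twice, and two successive sorts amount to a single one. Solomon's theorem on the descent algebra is not assumed, and comes out as a special case. The set that indexes the terms of the computation also gives the rule for representations of the symmetric group. The Hopf algebra structures and the dual coproduct follow by comparing coefficients.
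\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to give a short proof of the main result of Aguiar, Ferrer, and Moreira~\cite{AFM04} on the {\em smash product}, later renamed the Heisenberg product~\cite{AFM17}. The product is defined in two unrelated ways. On the space $\Lambda$ of symmetric functions it comes from restriction and induction of representations. On the space $\Sigma$ of non-commutative symmetric functions, the direct sum of the descent algebras, it comes from an operation on endomorphisms of the tensor algebra. The result is that $\Sigma$ is closed under this operation, with
\begin{equation}\label{E:intro}
X_\alpha\smashprod X_\beta=\sum_n\ \sum_{M\in\M^n_{\alpha,\beta}}X_{c(M)}\,,
\end{equation}
and that the complete symmetric functions $h_\alpha$ obey the same rule. Here $\M^n_{\alpha,\beta}$ is a set of matrices with prescribed row and column sums, and $c(M)$ lists the entries of $M$. For instance,
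\[X_{(2,1)}\smashprod X_{(3)}=X_{(2,1)}+X_{(1,1,1,1)}+X_{(1,1,2)}+X_{(2,2,1)}+X_{(1,1,2,1)}+X_{(2,1,3)}\,.\]

Four proofs of closure are outlined in~\cite{AFM04}. Two of them are carried out in~\cite{AFM17}, and they are the only complete proofs we know of. One rests on Schur-Weyl duality and on Garsia and Reutenauer's characterization of $\Sigma$ through the free Lie algebra~\cite{GReu}; it does not produce the structure constants. The other obtains~\eqref{E:intro} by writing the smash product of two permutations as a sum over pairs of shuffles, and then analyzing the sum of these expressions over all permutations occurring in $X_\alpha$ and $X_\beta$. The rule for $\Lambda$ is derived separately, from Mackey's formula.

We never multiply individual permutations. As an endomorphism, $X_\alpha$ labels the letters of a word in all ways with multiplicities $\alpha$, and sorts them by label without changing the order of letters with equal labels. The smash product does this twice, with the label $0$ given to the letters that an operator does not receive. Two such sorts are one sort by pairs of labels, and $M$ records how often each pair occurs. This is the entire proof of~\eqref{E:intro} (Theorem~\ref{T:main}). It uses only the definitions and the bijection in Lemma~\ref{L:cells}. The same bijection gives the rule for $\Lambda$ (Theorem~\ref{T:rep}). In Sections~\ref{S:sym} and~\ref{S:quasi} we deduce the Hopf algebra structures, the morphism $\Sigma\to\Lambda$, and the dual coproduct.

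The statements are all from~\cite{AFM04}, and the tools are classical. The action of $X_\alpha$ on words is basic to~\cite{GReu,Pat,Reu}. Merging two sorts is the principle of radix sorting and of the composition of riffle shuffles~\cite{BD}. The list of intersections in Lemma~\ref{L:cells} is the Tits product, on which Bidigare based his proof of Solomon's theorem~\cite{Bid,Bro}. The closest antecedent is thus the suggestion in~\cite{AFM04} to extend the smash product to the Coxeter complex. Our argument needs neither such an extension nor an embedding of $\Sigma$ in it. The proof of Theorem~\ref{T:rep} is the description of the product by species in~\cite[Section~2]{AFM17}, specialized to permutation representations, and the series in Section~\ref{S:sym} are those of~\cite{GKLLRT}. For a recent interpretation of the product on $\Lambda$ by characters of the rook monoid, see~\cite{OWZ}.

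Throughout, $\field$ is a field of characteristic $0$ and $[n]=\{1,\ldots,n\}$.

\section{The smash product of permutation representations}\label{S:rep}

A {\em decomposition} of a finite set $I$ is a sequence of pairwise disjoint subsets, possibly empty, whose union is $I$. Its {\em type} is the sequence of their sizes. Accordingly, we allow compositions to have zero parts.

Fix compositions $\alpha=(a_1,\ldots,a_r)$ of $p$ and $\beta=(b_1,\ldots,b_s)$ of $q$. For $n\geq 0$, let $\M^n_{\alpha,\beta}$ consist of the non-negative integer matrices $M=(m_{ij})_{0\leq i\leq s,\,0\leq j\leq r}$ with
\begin{itemize}
\item column sums $(n-p,a_1,\ldots,a_r)$,
\item row sums $(n-q,b_1,\ldots,b_s)$,
\item $m_{00}=0$.
\end{itemize}
The entries with $i,j\geq1$ add up to $p+q-n$, so there are no such matrices unless $\max(p,q)\leq n\leq p+q$. Let $c(M)=(m_{00},m_{01},\ldots,m_{sr})$ be the composition of $n$ obtained by reading $M$ row by row.

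Let $\Pairs^n_{\alpha,\beta}$ be the set of pairs of decompositions $A=(A_0,\ldots,A_r)$ and $B=(B_0,\ldots,B_s)$ of $[n]$ such that
\[|A_j|=a_j\ \ (j\geq1),\qquad |B_i|=b_i\ \ (i\geq1),\qquad A_0\cap B_0=\emptyset\,.\]

\begin{lemma}\label{L:cells}
Put $C_{ij}=B_i\cap A_j$. The map $(A,B)\mapsto(C_{00},C_{01},\ldots,C_{sr})$ is an $S_n$-equivariant bijection from $\Pairs^n_{\alpha,\beta}$ to the set of decompositions of $[n]$ whose type is $c(M)$ for some $M\in\M^n_{\alpha,\beta}$.
\end{lemma}

\begin{proof}
The inverse is given by $A_j=\bigcup_iC_{ij}$ and $B_i=\bigcup_jC_{ij}$. The conditions on $(A,B)$ are the conditions on the matrix $(|C_{ij}|)$.
\end{proof}

Identify $\Lambda$ with $\bigoplus_n\Rep(S_n)$, the sum of the Grothendieck groups with coefficients in $\field$. Let $h_\alpha$ be the permutation representation of $S_p$ on the decompositions of $[p]$ of type $\alpha$, that is, on $S_p/(S_{a_1}\times\cdots\times S_{a_r})$. It is unaffected by reordering the parts of $\alpha$ or deleting zero parts, and the $h_\alpha$ span $\Lambda$.

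For representations $U$ of $S_p$ and $W$ of $S_q$, the smash product is~\cite{AFM04}
\[U\smashprod W:=\bigoplus_{n=\max(p,q)}^{p+q}\Ind_{K_n}^{S_n}\Res_{K_n}^{S_p\times S_q}(U\otimes W)\,.\]
Here $K_n=S_{n-q}\times S_{p+q-n}\times S_{n-p}$ is a parabolic subgroup of $S_n$, and it is mapped to $S_p\times S_q$ by $(\sigma,\rho,\tau)\mapsto(\sigma\times\rho,\rho\times\tau)$.

\begin{theorem}[{\cite[Theorem 1.1]{AFM04}}]\label{T:rep}
\[h_\alpha\smashprod h_\beta=\bigoplus_{n=\max(p,q)}^{p+q}\ \bigoplus_{M\in\M^n_{\alpha,\beta}}h_{c(M)}\,.\]
\end{theorem}

\begin{proof}
By Lemma~\ref{L:cells}, the degree $n$ part of the right side is the permutation representation on $\Pairs^n_{\alpha,\beta}$. The equivariant map $(A,B)\mapsto(A_0,B_0)$ sends this set to the set of pairs of disjoint subsets of sizes $n-p$ and $n-q$, on which $S_n$ is transitive. Hence the representation is induced from the action of the stabilizer of one pair on its fiber.

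Choose $A_0=\{p+1,\ldots,n\}$ and $B_0=[n-q]$. The stabilizer is $K_n$. A point of the fiber is a decomposition of $[p]$ of type $\alpha$ together with a decomposition of $\{n-q+1,\ldots,n\}$ of type $\beta$. The element $(\sigma,\rho,\tau)$ acts on the first by $\sigma\times\rho$ and on the second, after a shift by $n-q$, by $\rho\times\tau$. So the fiber affords $\Res^{S_p\times S_q}_{K_n}(h_\alpha\otimes h_\beta)$.
\end{proof}

\section{The smash product of endomorphisms of the tensor algebra}\label{S:end}

This section only sets up notation. Let $T(V)$ be the tensor algebra of an infinite-dimensional vector space, with product $m$ and with the multiplicative coproduct $\Delta$ for which $V$ is primitive. The smash product of two linear endomorphisms of $T(V)$ is~\cite{AFM04}
\begin{equation}\label{E:def}
f\smashprod g:=m\circ(1\otimes g)\circ(1\otimes m)\circ\cyc\circ(\Delta\otimes1)\circ(f\otimes1)\circ\Delta\,,
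\end{equation}
where $\cyc(x\otimes y\otimes z)=y\otimes z\otimes x$.

A permutation $\sigma\in S_p$ acts by $v_1\cdots v_p\mapsto v_{\sigma(1)}\cdots v_{\sigma(p)}$ on $V^{\otimes p}$, and by zero in the other degrees. Taking the $v_i$ linearly independent shows that $\bigoplus_p\field S_p$ acts faithfully. Let $X_\alpha\in\field S_p$ be the sum of the permutations whose descents all lie among the partial sums of $\alpha$. These are the permutations that increase on each of the consecutive intervals of lengths $a_1,\ldots,a_r$. Zero parts of $\alpha$ have no effect, and the $X_\alpha$ without zero parts form a basis of the space $\Sigma$.

Fix any vectors $v_1,\ldots,v_n\in V$. By a {\em word} on $I\subseteq[n]$ we mean a list $u=i_1\cdots i_k$ containing each element of $I$ once. It stands for the tensor $v_{i_1}\cdots v_{i_k}$. Write $u|_J$ for the subword formed by the letters in $J$. Then
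\begin{equation}\label{E:words}
\Delta(u)=\sum_{J\subseteq I}u|_J\otimes u|_{I\setminus J}
\qquad\text{and}\qquad
X_\alpha(u)=\sum u|_{A_1}\cdots u|_{A_r}\,,
\end{equation}
the second sum being over the decompositions $(A_1,\ldots,A_r)$ of $I$ of type $\alpha$. The first formula is the expansion of $\prod(v_i\otimes1+1\otimes v_i)$. The second holds because a permutation in $X_\alpha$ is specified by the sets of values it takes on the $r$ intervals. When $|I|\neq p$, both of its sides vanish.

\section{The smash product of non-commutative symmetric functions}\label{S:sigma}

\begin{theorem}[{\cite[Theorems 3.1 and 3.3]{AFM04}}]\label{T:main}
For any compositions $\alpha$ of $p$ and $\beta$ of $q$,
\[X_\alpha\smashprod X_\beta=\sum_{n=\max(p,q)}^{p+q}\ \sum_{M\in\M^n_{\alpha,\beta}}X_{c(M)}\,.\]
In particular, the smash product of two elements of $\Sigma$ lies in $\Sigma$.
\end{theorem}

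\begin{proof}
We evaluate~\eqref{E:def} on the word $w=12\cdots n$, for any $n\geq0$, using~\eqref{E:words}. The first two maps give
\[(X_\alpha\otimes1)\Delta(w)=\sum_A w|_{A_1}\cdots w|_{A_r}\otimes w|_{A_0}\,,\]
summed over the decompositions $A=(A_0,\ldots,A_r)$ of $[n]$ with $|A_j|=a_j$ for $j\geq1$. Fix $A$, and set
\[u=w|_{A_0}\,w|_{A_1}\cdots w|_{A_r}\,,\qquad J=[n]\setminus A_0\,.\]
The term indexed by $A$ is $u|_J\otimes u|_{A_0}$, and the remaining maps send it to
\begin{align*}
&\sum_{B_0\subseteq J}u|_{J\setminus B_0}\otimes u|_{B_0}\otimes u|_{A_0}&&\text{by }\Delta\otimes1,\\
&\sum_{B_0\subseteq J}u|_{B_0}\otimes u|_{A_0}\otimes u|_{J\setminus B_0}&&\text{by }\cyc,\\
&\sum_{B_0\subseteq J}u|_{B_0}\otimes u|_{[n]\setminus B_0}&&\text{by $1\otimes m$, as $u$ begins with $u|_{A_0}$},\\
&\sum_{B\,:\,(A,B)\in\Pairs^n_{\alpha,\beta}}u|_{B_0}\,u|_{B_1}\cdots u|_{B_s}&&\text{by }m\circ(1\otimes X_\beta).
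\end{align*}
By the definition of $u$, we have $u|_{B_i}=w|_{C_{i0}}\cdots w|_{C_{ir}}$ with $C_{ij}=B_i\cap A_j$. Summing over $A$ and applying Lemma~\ref{L:cells} and~\eqref{E:words},
\[(X_\alpha\smashprod X_\beta)(w)=\sum_{(A,B)\in\Pairs^n_{\alpha,\beta}}w|_{C_{00}}\,w|_{C_{01}}\cdots w|_{C_{sr}}=\sum_{M\in\M^n_{\alpha,\beta}}X_{c(M)}(w)\,.\]
The tensors $v_1\cdots v_n$ span $T(V)$, so the theorem follows.
\end{proof}

To illustrate, take $\alpha=(2,1)$, $\beta=(3)$, $n=5$, and
\[A=(\{2,5\},\{1,4\},\{3\}),\qquad B=(\{3,4\},\{1,2,5\})\,.\]
The two sorts are $12345\mapsto25\,14\,3\mapsto43\,251$. The matrix is $\left(\begin{smallmatrix}0&1&1\\2&1&0\end{smallmatrix}\right)$, and the result $4\,3\,25\,1$ is a term of $X_{(1,1,2,1)}$.

The extreme degrees can be read from the proof. If $n=p=q$, then $A_0=B_0=\emptyset$, and we have applied $X_\alpha$ and then $X_\beta$. This is the action of their product in $\field S_n$, so we have reproved Solomon's theorem~\cite{Sol} with its matrix rule~\cite[Proposition~1.1]{GReu}. If $n=p+q$, then $B_0=J$, and we have applied the convolution $X_\alpha\ast X_\beta=m\circ(X_\alpha\otimes X_\beta)\circ\Delta$. There is a single matrix, and it gives $X_\alpha\ast X_\beta=X_{(a_1,\ldots,a_r,b_1,\ldots,b_s)}$.

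\section{The Hopf algebras of the smash product}\label{S:sym}

The usual coproducts of $\Sigma$ and $\Lambda$ are~\cite{GKLLRT,MR}
\[\Delta(X_\alpha)=\sum_{\alpha'+\alpha''=\alpha}X_{\alpha'}\otimes X_{\alpha''}\,,\qquad
\Delta(U)=\sum_{k=0}^p\Res^{S_p}_{S_k\times S_{p-k}}(U)\,,\]
where compositions are added entrywise. Both coalgebras are graded, connected, and cocommutative, and the counit $\epsilon$ is the projection on degree $0$.

For a list $x=(x_1,\ldots,x_r)$ of commuting variables, let
\[G(x):=\sum_{\alpha\in\mathbb{N}^r}x^\alpha X_\alpha\,.\]
Then $\Delta G(x)=G(x)\otimes G(x)$ and $\epsilon G(x)=1$; we say that $G(x)$ is {\em group-like}. Every $X_\alpha$ is a coefficient of such a series, so multilinear identities in $\Sigma$ may be checked on these series.

Given a second list $y=(y_1,\ldots,y_s)$, put $x_0=y_0=1$. Let $x\bullet y$ be the list of the monomials $x_jy_i$, with $(i,j)\neq(0,0)$, in lexicographic order of $(i,j)$. Theorem~\ref{T:main} says that
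\begin{equation}\label{E:series}
G(x)\smashprod G(y)=G(x\bullet y)\,.
\end{equation}
Indeed, the right side is the sum of $\prod_{i,j}(x_jy_i)^{m_{ij}}X_{c(M)}$ over all $M$ with $m_{00}=0$, and the monomial equals $x^\alpha y^\beta$ precisely when $M$ belongs to some $\M^n_{\alpha,\beta}$.

\begin{corollary}[{\cite[Theorems 1.2, 3.4, and 4.1]{AFM04}}]\label{C:Hopf}
Both $(\Sigma,\smashprod,\Delta)$ and $(\Lambda,\smashprod,\Delta)$ are connected cocommutative Hopf algebras, and $\phi:X_\alpha\mapsto h_\alpha$ is a morphism of Hopf algebras. The second is commutative and the first is not.
\end{corollary}

\begin{proof}
Both $(x\bullet y)\bullet z$ and $x\bullet(y\bullet z)$ list the monomials $x_jy_iz_k\neq1$ in lexicographic order of $(k,i,j)$, and the empty list is a unit for $\bullet$. By~\eqref{E:series}, the product of $\Sigma$ is associative with unit $1$. Also by~\eqref{E:series}, $G(x)\smashprod G(y)$ is group-like, which says that $\Delta$ and $\epsilon$ are multiplicative. Thus $\Sigma$ is a bialgebra.

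The surjection $\phi$ preserves products, by Theorems~\ref{T:rep} and~\ref{T:main}. It preserves coproducts, as one sees by cutting each block of a decomposition of $[p]$ into its parts inside and outside $[k]$. So $\Lambda$ is a quotient bialgebra of $\Sigma$. In either one, the convolution series $\sum_{k\geq0}(\epsilon-\mathrm{id})^{\ast k}$ is an antipode~\cite{Tak}: it terminates on each element because the coalgebra is graded and connected. A bialgebra morphism preserves antipodes.

Transposing matrices shows that $h_\alpha\smashprod h_\beta=h_\beta\smashprod h_\alpha$. On the other hand, $X_{(1)}\smashprod X_{(2)}$ and $X_{(2)}\smashprod X_{(1)}$ differ in degree $3$.
\end{proof}

\begin{corollary}[{\cite[Theorem 3.5]{AFM04}}]
The map $\psi:X_{(a_1,\ldots,a_r)}\mapsto X_{(a_1)}\smashprod\cdots\smashprod X_{(a_r)}$ is a Hopf algebra isomorphism from $(\Sigma,\ast,\Delta)$ to $(\Sigma,\smashprod,\Delta)$.
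\end{corollary}

\begin{proof}
It preserves products because $\ast$ concatenates compositions. It preserves coproducts and counits because $\psi G(x)=G(x_1)\smashprod\cdots\smashprod G(x_r)$ is group-like. It is bijective because $\psi(X_\alpha)-X_\alpha$ has lower degree than $X_\alpha$.
\end{proof}

\section{The dual coproduct of quasi-symmetric functions}\label{S:quasi}

In this section compositions have no zero parts. The monomial quasi-symmetric functions
\[M_\gamma(x)=\sum_{i_1<\cdots<i_k}x_{i_1}^{c_1}\cdots x_{i_k}^{c_k}\,,\qquad\gamma=(c_1,\ldots,c_k),\]
are paired with $\Sigma$ by $\langle M_\gamma,X_\alpha\rangle=\delta_{\gamma,\alpha}$. Let $\Delta_{\#}$ be the coproduct dual to the smash product. As usual, identify $f\otimes g$ with $f(x)g(y)$.

\begin{corollary}[{\cite[Theorem 5.1]{AFM04}}]
Every quasi-symmetric function $f$ satisfies $\Delta_{\#}(f)=f(x\bullet y)$.
\end{corollary}

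\begin{proof}
Collecting the terms of $G(x)$ that differ only by zero parts gives $G(x)=\sum_\gamma M_\gamma(x)X_\gamma$. The coefficient of $X_\gamma$ in~\eqref{E:series} is therefore
\[\sum_{\alpha,\beta}\langle M_\gamma,X_\alpha\smashprod X_\beta\rangle\,M_\alpha(x)M_\beta(y)=M_\gamma(x\bullet y)\,.\]
This holds for finite lists of any length, hence for infinite ones.
\end{proof}

In the notation of~\cite{AFM04}, the list $x\bullet y$ is the ordered alphabet $(\mathbf{1}+\mathbf{X})\times(\mathbf{1}+\mathbf{Y})-\mathbf{1}$.

\end{document}
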